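# Linear feedback codes achieve the degrees of freedom region of the K-user Gaussian interference network with common information to within one degree of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interference network with common information has $K$ transmitters and $K$ receivers. Each message is known to a set of transmitters and wanted by a set of receivers. We study the single-antenna network with output feedback, in which every message is wanted by $L$ receivers and messages known to equally many transmitters have equal rates. For every $K$ and $L$, and every channel matrix with no vanishing minor, explicit inner and outer bounds determine the degrees of freedom (DoF) region to within one DoF, summed over all receivers. When every message is known to $M$ transmitters, the DoF per receiver converges as $K\to\infty$ to exactly $1/(1+\theta)$, where
$$\theta=\frac{(M-1)^{M-1}L^{L-1}}{(M+L-1)^{M+L-1}}.$$
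For unicast messages and $M=1,2,3$, the limits are $1/2$, $4/5$ and $27/31$. The outer bound is a genie-aided bound of a familiar kind, and the main contribution is to show that it can be met. The proof rests on a duality theorem, valid for arbitrary message sets, that reduces the existence of linear feedback codes to inequalities for rank functions.

## I. Introduction

The capacity region of the two-user Gaussian interference channel is known to within one bit [1]. Vaze and Varanasi [2], building on the coding scheme of [3], obtained the same accuracy when both transmitters also hold a common message for both receivers. They found that this message can increase the generalized DoF, although correlating the two inputs is worth at most one bit. Their result raises a larger question: what is common information worth in a network with many users?

With $K$ users, a message may be known to any $M$ transmitters and wanted by any $L$ receivers. We call $M$ its *cooperation order*. For $M=L=1$, the DoF per receiver is $K/(2K-1)$ [4], and feedback does not increase it [5]. For $M>1$, the problem has been studied as coordinated multi-point transmission [6], [7], and as the delivery problem in networks with caches [8]–[12].

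The published bounds leave a gap that persists in large networks. For fixed $M$ and $L$, the schemes of [9], [10] achieve $L/(L+1)+o(1)$ DoF per receiver as $K\to\infty$, which is the value with no sharing at all. The genie-aided outer bounds of [6], [9], [11], [12] allow values close to one. To our knowledge, the limit has not been determined for any $M\ge2$, with or without feedback.

In this paper, we determine it for all $M$ and $L$ in the network with output feedback. More generally, for each $L$ we characterize the DoF region for all cooperation orders jointly. The total gap is less than one DoF, whatever the size of the network. The inner bound holds for every invertible channel matrix and uses no interference alignment.

The codes are obtained indirectly. We show that a linear code exists whenever a certain inequality holds for every *rank function* on configurations of subspaces. We then prove that inequality by a slope argument of Harder–Narasimhan type.

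The result has three limitations. The inner bound uses feedback, and we do not determine whether feedback is necessary. The proof gives no bound on the length of the linear code. Finally, each receiver wants many messages, held by different sets of transmitters, so the question in [7] about a single unsplit message per receiver is not settled here.

Section II describes the model. Section III states the achievability criterion for arbitrary message sets. Section IV gives the main results and an illustration. Sections V–VII contain the proofs, and Section VIII concludes the paper.

## II. Channel Model and Definitions

### A. The Gaussian Interference Network with Common Information

Let $[K]=\{1,\dots,K\}$. At time $t$, receiver $j$ observes
$$Y_j(t)=\sum_{i=1}^K h_{ji}X_i(t)+Z_j(t),$$
where the noises are i.i.d. $\mathcal{CN}(0,1)$. The matrix $H=(h_{ji})\in\mathbb C^{K\times K}$ is constant and known to all terminals. It is *nondegenerate* if all its square submatrices are nonsingular.

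For nonempty $T,R\subseteq[K]$, the message $W_{T,R}$ is known to the transmitters in $T$ and wanted by the receivers in $R$. The messages are independent and uniformly distributed. The input $X_i(t)$ is a function of the messages known to transmitter $i$ and of the past outputs $Y^{t-1}$ of all receivers. Over a block of length $n$, it satisfies $\frac1n\sum_t\mathbb E|X_i(t)|^2\le P$. Each receiver decodes from its own outputs.

**Definition 1 (Achievable DoF).** The set of achievable tuples $(\delta_{T,R})$ is the closure of the set of tuples for which rates $\delta_{T,R}\log P-o(\log P)$ are achievable with vanishing error probability.

**Definition 2 (DoF region).** Fix $L\in[K]$. For $d=(d_1,\dots,d_K)\in\mathbb R_+^K$, set
$$\delta_{T,R}=\frac{d_M}{\binom KM\binom{K-1}{L-1}}\qquad\text{if } |T|=M \text{ and } |R|=L,$$
and $\delta_{T,R}=0$ if $|R|\ne L$. The region $\mathbf D(H)$ consists of all $d$ for which this tuple is achievable.

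Thus each receiver obtains $d_M$ DoF from messages of order $M$. In the whole network, those messages carry $Kd_M/L$ DoF.

### B. More Definitions

**Definition 3.** With the convention $0^0=1$, let
$$\Theta(d)=\frac1L\max_{0\le s\le1}\sum_{M=1}^K d_M\,s^{M-1}(1-s)^L,\qquad q_M=\binom{K-M}{L}\Big/\binom KL .$$
Write $|d|=\sum_M d_M$ and $qd=(q_1d_1,\dots,q_Kd_K)$. Define
$$\mathbf D_{\rm inner}=\{d\in\mathbb R_+^K: |d|+\Theta(d)\le1\},$$
$$\mathbf D_{\rm outer}=\{d\in\mathbb R_+^K: |d|+\Theta(qd)\le1\}.$$

The next definition records what each terminal can compute in a linear code.

**Definition 4 (Configuration).** A *configuration* $\mathbf A=(A;A_1,\dots,A_K;B_1,\dots,B_K)$ is a finite-dimensional complex vector space $A$ with $2K$ subspaces. A *morphism* is a linear map that carries each subspace into the corresponding one. Direct sums are formed componentwise, and $n\mathbf A$ is the sum of $n$ copies. For a subspace $S\subseteq A$, the *quotient* $\mathbf A/S$ is $A/S$ with the images of the $2K$ subspaces.

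In applications, $A$ is the space of linear forms in the data symbols. Transmitter $i$ can evaluate the forms in $A_i$, and receiver $j$ wants those in $B_j$. Passing to $\mathbf A/S$ expresses that all transmitters have learned the values of the forms in $S$.

We use four basic configurations. Subspaces that are not mentioned are zero.

- $\mathbf E$ has $A=\mathbb C$.
- $\mathbf W_{T,R}$ has $A=\mathbb C$, with $A_i=\mathbb C$ for $i\in T$ and $B_j=\mathbb C$ for $j\in R$. It represents one symbol of $W_{T,R}$.
- $\mathbf G$ has $A=\mathbb C^K$ and $A_i=\mathbb Ce_i$.
- $\mathbf F$ has $A=\mathbb C^K$, $A_i=\mathbb Ce_i$ and $B_j=\mathbb C\sum_i h_{ji}e_i$.

A morphism $\mathbf G\to\mathbf A$ is a choice of inputs $x_i\in A_i$, so it represents a general channel use. A morphism $\mathbf F\to\mathbf A$ is such a choice with $\sum_i h_{ji}x_i\in B_j$ for every $j$. It represents a channel use free of interference.

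**Definition 5 (Rank function).** A *rank function* assigns a number $\rho(\mathbf A)\ge0$ to each isomorphism class of configurations, so that $\rho(\mathbf A\oplus\mathbf A')=\rho(\mathbf A)+\rho(\mathbf A')$ and
$$\rho(\mathbf A)\le\rho(\mathbf A')+\rho\big(\mathbf A/\phi(A')\big)\quad\text{for every morphism }\phi:\mathbf A'\to\mathbf A.\tag{1}$$

For example, fix a configuration $\boldsymbol\Omega$ and let $\rho(\mathbf A)$ be the dimension of the space of morphisms $\mathbf A\to\boldsymbol\Omega$. We do not assume that every rank function arises in this way.

## III. An Achievability Criterion for Arbitrary Message Sets

The following theorem requires no symmetry of the message sets.

**Theorem 1.** Let $H$ be invertible and let $0\le f\le1$. Suppose that the numbers $\delta_{T,R}\ge0$ satisfy $\sum_{T}\sum_{R\ni j}\delta_{T,R}\le f$ for every receiver $j$. Suppose also that
$$\sum_{T,R}\delta_{T,R}\,\rho(\mathbf W_{T,R})\le f\rho(\mathbf F)+(1-f)\rho(\mathbf G)\tag{2}$$
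for every rank function $\rho$. Then $(\delta_{T,R})$ is achievable by linear feedback codes combined with point-to-point outer codes.

*Proof:* See Section V.

In the resulting codes, a fraction $f$ of the channel uses delivers data without interference. The remaining channel uses only spread information among the transmitters.

**Remark 1 (On the algebraic tools).** Definition 5 adapts the Sylvester rank functions of ring theory [13]. Dualities between such functions and comparison relations on modules appear in [14]. The lattice in Section VI-A is the lattice of pointed modules [15], and the slopes in Section VI-B follow the idea of Harder and Narasimhan [16]. We prove everything that we use from these sources.

## IV. Main Results and DoF Improvement due to Common Information

### A. The DoF Region to within One Degree of Freedom

**Theorem 2.** For every $K$ and $L$ and every invertible $H$, we have $\mathbf D_{\rm inner}\subseteq\mathbf D(H)$.

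*Proof:* See Section VI.

**Theorem 3.** For every nondegenerate $H$, we have $\mathbf D(H)\subseteq\mathbf D_{\rm outer}$.

*Proof:* See Section VII-A.

**Theorem 4.** If $d\in\mathbf D_{\rm outer}$, then $\frac{K}{K+1}d\in\mathbf D_{\rm inner}$. Hence, for every nondegenerate $H$, the inner bound is within one DoF of $\mathbf D(H)$, where the loss is summed over all receivers and all cooperation orders.

*Proof:* See Section VII-B.

**Remark 2 (On [6], [9], [11], [12]).** Theorem 3 is the genie argument of those papers, adapted to feedback and multicast and then averaged. It also holds without feedback. Theorems 2 and 4 show that, with feedback, no other converse argument can improve it by as much as one DoF.

### B. DoF Benefit due to Common Information

**Theorem 5.** Let $H$ be nondegenerate, and let $d^\star$ be the largest DoF per receiver when all messages have order $M$. Then
$$\frac1{1+\theta}\le d^\star\le\frac1{1+\theta}+\frac1K,\qquad \theta=\frac{(M-1)^{M-1}L^{L-1}}{(M+L-1)^{M+L-1}}.$$

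*Proof:* The maximum of $s^{M-1}(1-s)^L$ is attained at $s=(M-1)/(M+L-1)$. Hence $\Theta(d)=\theta d_M$ when only $d_M$ is nonzero. Theorem 2 gives the lower bound. Theorems 3 and 4 give $d^\star\le(1+1/K)/(1+\theta)$, which implies the upper bound. ∎

The limits of $d^\star$ as $K\to\infty$ are as follows for small $M$ and $L$.

| | $M=1$ | $M=2$ | $M=3$ | $M=4$ |
|---|---|---|---|---|
| $L=1$ | $1/2$ | $4/5$ | $27/31$ | $256/283$ |
| $L=2$ | $2/3$ | $27/29$ | $32/33$ | $3125/3179$ |
| $L=3$ | $3/4$ | $256/265$ | $3125/3161$ | $192/193$ |

Thus, sharing each unicast message between just two transmitters raises the DoF from one half to four fifths of the interference-free value, however large the network.

**Remark 3 (On coded shuffling).** A natural scheme for $L=1$ computes the zero-forcing inputs locally and exchanges them over the feedback links by coded multicasting [17], [18]. Its overhead tends to $1/M$ channel uses per delivered symbol, which gives $2/3$ DoF for $M=2$. Theorem 5 shows that this scheme is suboptimal in large networks for every $M\ge2$. The optimal overhead is $\frac1M(1-\frac1M)^{M-1}$.

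**Remark 4 (On [2]).** Messages of different orders should be sent jointly. Let $L=1$, let $d_2\le d_1$, and let the other coordinates vanish. Then $\Theta(d)=d_1$, so the shared messages add no interference overhead at all. This parallels the finding in [2] that a common message can use dimensions that the individual messages leave idle.

### C. Delivered Symbols Act as Side Information: An Illustration

The following example shows the mechanism that Theorem 1 exploits. Let $K=3$ and $L=1$, take indices modulo 3, and ignore the noise.

Each receiver wants nine symbols. For each $i$, one symbol has label $i$ and is known to transmitter $i$. For each ordered pair $i\ne i'$, one symbol has label $(i,i')$ and is known to transmitters $i$ and $i'$. For each label, apply $H^{-1}$ to the vector of the three receivers' symbols. Call the resulting zero-forcing vectors $a(i)$ and $b(i,i')$.

1. In slot $r\in\{1,2\}$, transmitter $i$ sends $a_{i+r}(i)+b_{i-r}(i,i+r)$. Transmitter $i+r$ knows the second term, so it learns the first from the feedback.
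2. Every transmitter now knows its own entry of each $a(i)$. Slots 3–5 deliver these three vectors without interference.
3. The feedback from slots 3–5 reveals the vectors $a(i)$ to all transmitters. Transmitter $i-r$ can therefore extract $b_{i-r}(i,i+r)$ from the sum sent in slot $r$. Slots 6–11 deliver the six vectors $b(i,i')$ without interference.

This achieves $d=(3/11,6/11,0)$, which meets the bound (13) below with $k=1$. Each sum sent in the first two slots is used twice, and its second use becomes possible only after other data have been delivered. Theorem 1 allows arbitrarily long chains of this kind.

## V. Proof of Theorem 1

A *schedule* for $\mathbf A$ is a chain $0=S_0\subseteq S_1\subseteq\dots\subseteq S_r=A$ in which each $S_t/S_{t-1}$ is the image of a morphism into $\mathbf A/S_{t-1}$ from either $\mathbf F$ or $\mathbf G$. We speak of $\mathbf F$-steps and $\mathbf G$-steps accordingly. The zero morphism is allowed, so steps can always be added.

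### A. From Rank Inequalities to Schedules

**Lemma 1.** Let $\mathbf A$ satisfy $A=\sum_i A_i$, and let $f_0,g_0\ge0$. Suppose that $\rho(\mathbf A)\le f_0\rho(\mathbf F)+g_0\rho(\mathbf G)$ for every rank function $\rho$. Then, for every $\epsilon>0$, there are arbitrarily large $n$ such that $n\mathbf A$ has a schedule with at most $n(f_0+\epsilon)$ $\mathbf F$-steps and at most $n(g_0+\epsilon)$ $\mathbf G$-steps.

*Proof:* Let $\Sigma\subseteq\mathbb R_+^2$ be the closure of the set of pairs $(f,g)$ such that some $n\mathbf A$ has a schedule with at most $nf$ and $ng$ steps of the two types. Schedules for direct summands can be concatenated. Hence $\Sigma$ is convex, and it suffices to show that $(f_0,g_0)\in\Sigma$. The set $\Sigma$ is also nonempty and closed under increasing either coordinate.

Suppose that $(f_0,g_0)\notin\Sigma$. By separation, there are $\alpha,\beta\ge0$ and $\gamma$ with
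$$\alpha f_0+\beta g_0<\gamma<\inf_{(f,g)\in\Sigma}(\alpha f+\beta g).\tag{3}$$

*Step 1: A cost function.* Temporarily allow $\mathbf E$-steps, each of which removes an arbitrary vector. Charge $\alpha$ for an $\mathbf F$-step and $\beta$ for a $\mathbf G$-step or an $\mathbf E$-step. Let $c(\mathbf X)$ be the least cost of a schedule for $\mathbf X$. It is at most $\beta\dim X$.

A schedule can be pushed forward along any morphism $\phi:\mathbf X'\to\mathbf X$. Therefore
$$c(\mathbf X)\le c(\mathbf X')+c\big(\mathbf X/\phi(X')\big).\tag{4}$$
In particular, $c$ is subadditive on direct sums and does not increase on passing to a direct summand. The limit $\bar c(\mathbf X)=\lim_n c(n\mathbf X)/n$ exists and has the same two properties. It also satisfies $\bar c\le c$ and $\bar c(n\mathbf X)=n\bar c(\mathbf X)$.

In a quotient of $n\mathbf A$, every vector has the form $\sum_i x_i$, where $x_i$ lies in the $i$th transmitter subspace. An $\mathbf E$-step can thus be replaced by a $\mathbf G$-step that removes at least as much. By (3), it follows that $\bar c(\mathbf A)>\gamma$.

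*Step 2: Pipelining.* Let $\phi:\mathbf P\to\mathbf N$ be a morphism and let $\mathbf Q=\mathbf N/\phi(P)$. We claim that, for every $\mathbf Y$,
$$\bar c(\mathbf Y\oplus\mathbf N)\le\bar c(\mathbf Y\oplus\mathbf P\oplus\mathbf Q).\tag{5}$$

Take $m$ copies of $\mathbf Y\oplus\mathbf N$. First remove the image of $\mathbf P$ in the first copy, which leaves $\mathbf Y\oplus\mathbf Q$ there. Next, remove this remainder together with the image of $\mathbf P$ in the second copy, using one morphism from $\mathbf Y\oplus\mathbf P\oplus\mathbf Q$. Continue in this way through all the copies. By (4),
$$c\big(m(\mathbf Y\oplus\mathbf N)\big)\le c(\mathbf P)+m\,c(\mathbf Y\oplus\mathbf P\oplus\mathbf Q).$$
Letting $m\to\infty$ gives (5) with $c$ on the right side. Applying this to $r$-fold sums, dividing by $r$ and letting $r\to\infty$ proves (5).

*Step 3: Linear programming duality.* Regard the values $\rho(\mathbf X)$ as unknowns. Impose the conditions of Definition 5, together with
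$$\rho(\mathbf F)\le\alpha,\qquad\rho(\mathbf G)\le\beta,\qquad\rho(\mathbf E)\le\beta,\qquad\rho(\mathbf A)\ge\gamma.$$
By the hypothesis and (3), this system has no solution.

For each $\mathbf X$, finitely many of the constraints imply $0\le\rho(\mathbf X)\le\beta\dim X$, because a sum of $\dim X$ copies of $\mathbf E$ maps onto $\mathbf X$. By Tychonoff's theorem, some finite subsystem therefore has no solution.

Apply Farkas' lemma to this subsystem. The unknowns have integer coefficients, so the multipliers may be taken to be integers. We obtain integers $n,a,b,e\ge0$ with
$$n\gamma>a\alpha+(b+e)\beta,\tag{6}$$
finitely many morphisms $\mathbf P_l\to\mathbf N_l$ with quotients $\mathbf Q_l$, and a configuration $\mathbf X$, such that
$$n[\mathbf A]+[\mathbf X]+\sum_l\big([\mathbf P_l]+[\mathbf Q_l]-[\mathbf N_l]\big)=a[\mathbf F]+b[\mathbf G]+e[\mathbf E].$$
This equation holds in the group generated by isomorphism classes, subject to $[\mathbf U\oplus\mathbf V]=[\mathbf U]+[\mathbf V]$.

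Two configurations with the same class in this group become isomorphic after a common summand $\mathbf C$ is added. Take the direct sum of all the morphisms above and the morphism $0\to\mathbf C$. This gives a single morphism $\mathbf P\to\mathbf N$, with quotient $\mathbf Q$, such that
$$n\mathbf A\oplus\mathbf X\oplus\mathbf P\oplus\mathbf Q\cong\mathbf S\oplus\mathbf N,\qquad \mathbf S=a\mathbf F\oplus b\mathbf G\oplus e\mathbf E.\tag{7}$$

*Step 4: The contradiction.* For $m\ge1$, relations (5) and (7) give
$$\begin{aligned}
\bar c(mn\mathbf A\oplus\mathbf N)&\le\bar c(mn\mathbf A\oplus\mathbf P\oplus\mathbf Q)\\
&\le\bar c\big((m-1)n\mathbf A\oplus\mathbf S\oplus\mathbf N\big)\\
&\le c(\mathbf S)+\bar c\big((m-1)n\mathbf A\oplus\mathbf N\big).
\end{aligned}$$
By induction, $mn\,\bar c(\mathbf A)\le m\,c(\mathbf S)+\bar c(\mathbf N)$. Dividing by $m$ and letting $m\to\infty$ yields
$$n\gamma\le n\,\bar c(\mathbf A)\le c(\mathbf S)\le a\alpha+(b+e)\beta,$$
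which contradicts (6). ∎

### B. From Schedules to Codes

**Lemma 2.** Let $H$ be invertible and let $\mathbf A=\bigoplus_{T,R}m_{T,R}\mathbf W_{T,R}$. Suppose that $\mathbf A$ has a schedule with $a$ $\mathbf F$-steps and $b$ $\mathbf G$-steps, where $a\ge\dim B_j$ for every $j$. Then the tuple $\big(m_{T,R}/(a+b)\big)$ is achievable.

*Proof:* A data block consists of $m_{T,R}$ complex symbols of each message, and we identify $A$ with the linear forms on a block. We send $N$ blocks in $N+1$ frames of $a+b$ slots each. The last frame carries the zero block.

First suppose that there is no noise. We maintain the following property: before slot $t$ of a frame, every transmitter knows the entire previous block and the values of all forms in $S_{t-1}$ on the current block.

Lift the morphism of step $t$ to forms $x_i\in A_i$. In a $\mathbf G$-step, transmitter $i$ sends the value of $x_i$. In an $\mathbf F$-step, we have
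$$\sum_i h_{ji}x_i=y_j^t+\sigma_j^t,\qquad y_j^t\in B_j,\quad \sigma_j^t\in S_{t-1}.$$
Transmitter $i$ then sends $x_i+[H^{-1}(p^t-\sigma^t)]_i$, where each $p_j^t$ is a form evaluated on the previous block, to be chosen below. The added term is known to every transmitter. Receiver $j$ observes $y_j^t+p_j^t$.

After either kind of step, each transmitter applies $H^{-1}$ to the fed-back outputs and subtracts any added term. It thereby learns $x_1,\dots,x_K$, which span $S_t$ together with $S_{t-1}$. The property is thus maintained, and at the end of the frame the whole block is known to all transmitters.

We now choose $p_j^t$. Let $r_j$ be the dimension of the span of the forms $y_j^t$. Select $r_j$ slots whose forms are a basis of this span, and put $p_j^t=0$ in them. Among the other $a-r_j$ $\mathbf F$-steps, use $\dim B_j-r_j$ to carry forms $p_j^t$ that complete this basis to a basis of $B_j$. Put $p_j^t=0$ in the rest.

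From the selected slots, receiver $j$ computes every $y_j^t$ of the current frame. It then subtracts these to obtain every $p_j^t$. Hence it recovers all its symbols of a block after the following frame.

On the noisy channel, use the same linear operations. Every input is a fixed linear combination of data symbols and noises, with coefficients independent of $P$. For large $P$, the power constraint therefore holds if the data symbols have power $\eta P$, for a constant $\eta>0$.

By linearity, each receiver obtains each wanted symbol plus Gaussian noise whose variance is independent of $P$. Repeating the scheme with independent Gaussian outer codes carries $\log P-O(1)$ bits per symbol to all intended receivers. Letting $N\to\infty$ proves the lemma. ∎

To prove Theorem 1, we may decrease the $\delta_{T,R}$ slightly and assume that they are rational, with common denominator $n_0$. Apply Lemma 1 to $\mathbf A=\bigoplus n_0\delta_{T,R}\mathbf W_{T,R}$, with $f_0=n_0f$ and $g_0=n_0(1-f)$. Add zero steps until the schedule for $n\mathbf A$ has $\lceil n(f_0+\epsilon)\rceil$ $\mathbf F$-steps.

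Each receiver wants at most $nf_0$ symbols, so Lemma 2 applies. The schedule has at most $nn_0+2n\epsilon+1$ steps. Letting $n\to\infty$ and then $\epsilon\to0$ completes the proof. ∎

## VI. Proof of Theorem 2

Fix a rank function $\rho$. We will verify (2). The first step is to construct objects that behave like subspaces, with $\rho$ supplying their dimensions.

### A. The Lattice Determined by a Rank Function

A *pointed configuration of arity $n$* is a pair $p=(\mathbf A,\xi)$ with $\xi\in A^n$. Its *size* is
$$|p|=\rho(\mathbf A)-\rho(\mathbf A/\langle\xi\rangle),$$
where $\langle\xi\rangle$ is the span of the entries of $\xi$. For $p'=(\mathbf A',\xi')$ of the same arity, write $p\le p'$ if some morphism $\mathbf A'\to\mathbf A$ takes $\xi'$ to $\xi$. Define
$$p\wedge p'=\big((\mathbf A\oplus\mathbf A')/\langle\xi-\xi'\rangle,\ \xi\big),\qquad p\vee p'=(\mathbf A\oplus\mathbf A',\ \xi+\xi').$$

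The universal properties of sums and quotients show that these are a greatest lower bound and a least upper bound. After identifying elements that bound each other, we have a lattice. Its least element $\hat0$ is the zero configuration. In arity one, its greatest element is $\hat1=(\mathbf E,1)$.

**Lemma 3.** The size is monotone, $|\hat0|=0$, and
$$|p\vee p'|+|p\wedge p'|=|p|+|p'|.\tag{8}$$

*Proof:* Suppose that $\phi:\mathbf A'\to\mathbf A$ takes $\xi'$ to $\xi$. Consider the morphism
$$\mathbf A'\to\mathbf A\oplus(\mathbf A'/\langle\xi'\rangle),\qquad x\mapsto(\phi x,\bar x).$$
The quotient by its image is isomorphic to $\mathbf A/\langle\xi\rangle$, through the map $(w,\bar x)\mapsto w-\phi x$. By (1),
$$\rho(\mathbf A)+\rho(\mathbf A'/\langle\xi'\rangle)\le\rho(\mathbf A')+\rho(\mathbf A/\langle\xi\rangle),$$
which says that $|p|\le|p'|$.

For (8), note that the quotients of $\mathbf A\oplus\mathbf A'$ by $\langle\xi+\xi'\rangle$ and by $\langle\xi-\xi'\rangle$ are isomorphic, by a sign change on $\mathbf A'$. Their ranks cancel on the left side of (8). What remains is
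$$\rho(\mathbf A\oplus\mathbf A')-\rho\big(\mathbf A/\langle\xi\rangle\oplus\mathbf A'/\langle\xi'\rangle\big)=|p|+|p'|.\qquad∎$$

In arity one, let $U_i$ be $\mathbb C$ pointed by $1$, with $A_i=\mathbb C$ and all other subspaces zero. Define $V_j$ in the same way, with $B_j=\mathbb C$. Then
$$\rho(\mathbf G)=\sum_i|U_i|,\qquad \rho(\mathbf W_{T,R})=\Big|\bigwedge_{i\in T}U_i\wedge\bigwedge_{j\in R}V_j\Big|.\tag{9}$$

The channel matrix enters the argument only through the next lemma.

**Lemma 4.** For every $z$ of arity one,
$$\sum_i|U_i\wedge z|+\sum_j|V_j\wedge z|\le K|z|+\rho(\mathbf F).$$

*Proof:* For $z_1,\dots,z_K$ of arity one, let $\prod_i z_i$ be the direct sum of their configurations, pointed by the $K$ given vectors. It has arity $K$ and size $\sum_i|z_i|$, and it is monotone in each factor.

For $p=(\mathbf A,\xi)$ of arity $K$, let $H^{-1}p=(\mathbf A,H^{-1}\xi)$. This operation preserves order and size. It fixes the product $z^K$ of $K$ copies of $z$, because an invertible scalar matrix acts as an automorphism of a sum of $K$ equal configurations.

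Put $p=\prod_i(U_i\wedge z)$ and $p'=H^{-1}\prod_j(V_j\wedge z)$. Both are at most $z^K$, so $|p\vee p'|\le K|z|$. Moreover,
$$p\wedge p'\le\prod_iU_i\wedge H^{-1}\prod_jV_j .$$
On the right side, the generator of $V_j$ is identified with $\sum_i h_{ji}e_i$, where $e_i$ generates $U_i$. That element is therefore $\mathbf F$, pointed by a basis, and its size is $\rho(\mathbf F)$. Now apply (8). ∎

### B. An Intersection Inequality

From now on, all elements have arity one. Let $U$ be uniformly distributed on $U_1,\dots,U_K$, and let $V$ be uniformly distributed on $V_1,\dots,V_K$. Put
$$\lambda(z)=\mathbb E|U\wedge z|,\qquad\kappa=\rho(\mathbf F)/K .$$
Lemma 4 states that
$$\mathbb E|V\wedge z|\le|z|-\lambda(z)+\kappa.\tag{10}$$
Since $(U\wedge z)\vee(U\wedge w)\le U\wedge(z\vee w)$, Lemma 3 shows that $\lambda$ is supermodular:
$$\lambda(z)+\lambda(w)\le\lambda(z\vee w)+\lambda(z\wedge w).$$

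For each element $y$, define
$$g_y(s)=\sup_{z\le y}\big[\lambda(z)-s|z|\big],\qquad0\le s\le1.$$
This function is convex, nonincreasing and Lipschitz, with $g_y(0)=\lambda(y)$ and $g_y(1)=0$. Let $N_y(s)$ be the negative of its right derivative. There is a finite positive measure $\nu_y$ on $(0,1]$ with $\nu_y((s,1])=N_y(s)$, and
$$g_y(s)=\int(t-s)^+\,d\nu_y(t).$$
Write $\langle\psi,y\rangle=\int\psi\,d\nu_y$. In particular, $\langle t,y\rangle=\lambda(y)$.

Informally, $\nu_y$ decomposes $y$ into layers, and $U$ occupies on average a fraction $t$ of the layer at $t$.

**Lemma 5.** Let $\psi$ be nondecreasing and Lipschitz on $[0,1]$, with $\psi(0)=0$. For every fixed $y$,
$$\mathbb E\langle\psi,y\wedge U\rangle\le\langle t\,\psi(t),y\rangle,$$
$$\mathbb E\langle\psi,y\wedge V\rangle\le\langle(1-t)\psi(t),y\rangle+\kappa\psi(1).$$

*Proof:* Fix $s\in(0,1)$ at which $g_y$ is differentiable. Choose $z_n\le y$ with
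$$\lambda(z_n)-s|z_n|\ge g_y(s)-1/n .$$
The line $t\mapsto\lambda(z_n)-t|z_n|$ lies below $g_y$. Hence every limit point of these lines supports $g_y$ at $s$. It follows that
$$|z_n|\to N_y(s),\qquad\lambda(z_n)\to g_y(s)+sN_y(s)=\int_{(s,1]}t\,d\nu_y(t).\tag{11}$$

Let $x$ be any element, let $w\le y\wedge x$, and let $s<s'\le1$. Since $w\vee z_n\le y$, supermodularity and (8) give
$$\begin{aligned}
\lambda(w)-s|w|&\le\lambda(w\wedge z_n)-s|w\wedge z_n|+1/n\\
&\le g_{y\wedge x}(s')+(s'-s)\,|x\wedge z_n|+1/n .
\end{aligned}$$
Taking the supremum over $w$, we obtain
$$g_{y\wedge x}(s)-g_{y\wedge x}(s')\le(s'-s)\,|x\wedge z_n|+1/n .$$

Now average over $x=U$ or $x=V$, and let $n\to\infty$ using (10) and (11). Then divide by $s'-s$ and let $s'\downarrow s$. This yields, for almost every $s$,
$$\mathbb EN_{y\wedge U}(s)\le\int_{(s,1]}t\,d\nu_y(t),$$
$$\mathbb EN_{y\wedge V}(s)\le\int_{(s,1]}(1-t)\,d\nu_y(t)+\kappa .$$
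Multiplying by $\psi'(s)\ge0$ and integrating over $[0,1]$ proves both claims. ∎

### C. Verification of the Criterion

Let $d\in\mathbf D_{\rm inner}$. Write $U^{(m)}$ for the meet of $m$ independent copies of $U$, and define $V^{(m)}$ likewise. All copies are independent, and an empty meet is $\hat1$.

The identity $\mathbb E|y\wedge U|=\langle t,y\rangle$ and $M-1$ applications of the first inequality of Lemma 5 give
$$\mathbb E|y\wedge U^{(M)}|\le\langle t^M,y\rangle .$$
Let $\varphi(t)=\sum_M d_Mt^M$. Taking $y=V^{(L)}$ and summing over $M$, we get
$$\sum_M d_M\,\mathbb E|U^{(M)}\wedge V^{(L)}|\le\mathbb E\langle\varphi,V^{(L)}\rangle .$$

The second inequality of Lemma 5 requires a nondecreasing function at each application. We therefore define
$$\varphi_b(t)=\max_{0\le s\le t}\varphi(s)(1-s)^b,\qquad b=0,\dots,L.$$
These functions are nondecreasing and Lipschitz, and they vanish at zero. They satisfy
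$$\varphi_0=\varphi,\qquad\varphi_b(1)\le|d|,\qquad(1-t)\varphi_b(t)\le\varphi_{b+1}(t),\qquad\varphi_L(t)\le L\,\Theta(d)\,t .$$
The third relation holds because $1-t\le1-s$ for $s\le t$. The fourth follows from Definition 3.

For $0\le b<L$, Lemma 5 now gives
$$\mathbb E\langle\varphi_b,V^{(L-b)}\rangle\le\mathbb E\langle\varphi_{b+1},V^{(L-b-1)}\rangle+\kappa|d| .$$
Also, $\langle t,\hat1\rangle=\mathbb E|U|=\rho(\mathbf G)/K$ by (9). Chaining these inequalities, we conclude that
$$\sum_M d_M\,\mathbb E|U^{(M)}\wedge V^{(L)}|\le\frac LK\Big[\Theta(d)\,\rho(\mathbf G)+|d|\,\rho(\mathbf F)\Big].\tag{12}$$

It remains to pass from independent indices to subsets. Given $M$ independent uniform indices, enlarge their set uniformly at random to a set $T$ of size $M$. Do the same for the $L$ receiver indices to obtain $R$. The sets $T$ and $R$ are uniform and independent, and enlarging them can only decrease the meet.

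By (9), the average of $\rho(\mathbf W_{T,R})$ over $|T|=M$ and $|R|=L$ is therefore at most $\mathbb E|U^{(M)}\wedge V^{(L)}|$. The messages of order $M$ carry $Kd_M/L$ DoF in total. Hence (12) implies
$$\sum_{T,R}\delta_{T,R}\,\rho(\mathbf W_{T,R})\le|d|\,\rho(\mathbf F)+\Theta(d)\,\rho(\mathbf G).$$
Since $\Theta(d)\le1-|d|$, condition (2) holds with $f=|d|$. Each receiver wants exactly $|d|$ DoF, so Theorem 1 shows that $d\in\mathbf D(H)$. ∎

## VII. Proofs of Theorems 3 and 4

### A. Proof of Theorem 3

Choose a set $\mathcal I$ of transmitters and a set $\mathcal J$ of receivers, both of size $k\ge1$. Let $\mathcal V$ be the collection of messages with $T\subseteq\mathcal I$ and $R\cap\mathcal J=\emptyset$, and let $r_{\mathcal V}$ be their total rate. Let $\mathcal V^c$ denote the other messages, and let $r_j$ be the total rate wanted by receiver $j$. Below, $\epsilon_n\to0$ as $n\to\infty$.

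For $j\in\mathcal J$, every message wanted by receiver $j$ belongs to $\mathcal V^c$. By Fano's inequality, and since conditioning reduces entropy,
$$n(r_j-\epsilon_n)\le h(Y_j^n)-\sum_t h\big(Y_j(t)\mid Y^{t-1},\mathcal V^c\big).$$
The inputs at time $t$ are determined by the messages and $Y^{t-1}$. Hence Fano's inequality also gives
$$n(r_{\mathcal V}-\epsilon_n)\le I(\mathcal V;Y^n\mid\mathcal V^c)=\sum_t\Big[h\big(Y(t)\mid Y^{t-1},\mathcal V^c\big)-K\log\pi e\Big].$$

Given $Y^{t-1}$ and $\mathcal V^c$, the inputs $X_i(t)$ with $i\notin\mathcal I$ are known. For $l\notin\mathcal J$, define the row vector $\omega_l=H_{l,\mathcal I}H_{\mathcal J,\mathcal I}^{-1}$, which exists by nondegeneracy. Then $Y_l(t)-\omega_lY_{\mathcal J}(t)$ equals a known quantity plus $Z_l(t)-\omega_lZ_{\mathcal J}(t)$. Consequently,
$$h\big(Y(t)\mid Y^{t-1},\mathcal V^c\big)\le\sum_{j\in\mathcal J}h\big(Y_j(t)\mid Y^{t-1},\mathcal V^c\big)+\sum_{l\notin\mathcal J}\log\pi e\big(1+\|\omega_l\|^2\big).$$

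Add the rate inequalities. The conditional entropies cancel, and
$$h(Y_j^n)\le n\log\pi e\Big(1+P\big(\textstyle\sum_i|h_{ji}|\big)^2\Big).$$
We obtain $\sum_{j\in\mathcal J}r_j+r_{\mathcal V}\le k\log P+O(1)$. In terms of DoF, this reads
$$k|d|+\frac KL\sum_M d_M\frac{\binom kM\binom{K-k}L}{\binom KM\binom KL}\le k.\tag{13}$$
The inequality also holds trivially for $k=0$.

Now let $k$ be binomial with parameters $K$ and $s\in(0,1]$. Counting disjoint pairs of sets of sizes $M$ and $L$ shows that
$$\mathbb E\Big[\binom kM\binom{K-k}L\Big]=\binom KM\binom{K-M}L\,s^M(1-s)^L .$$
Averaging (13) and dividing by $\mathbb Ek=Ks$ gives
$$|d|+\frac1L\sum_M q_Md_M\,s^{M-1}(1-s)^L\le1 .$$
Taking the supremum over $s$ proves that $d\in\mathbf D_{\rm outer}$. ∎

### B. Proof of Theorem 4

The number $q_M$ is the probability that a uniformly random set of size $L$ misses a given set of size $M$. The union bound therefore gives $1-q_M\le ML/K$. Also,
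$$Ms^{M-1}(1-s)^L\le Ms^{M-1}(1-s)\le1,$$
since the middle expression is a binomial probability. Hence
$$\Theta(d)\le\Theta(qd)+|d|/K .$$

If $d\in\mathbf D_{\rm outer}$, then $|d|\le1$, and so $|d|+\Theta(d)\le1+1/K$. By homogeneity, $\frac K{K+1}d\in\mathbf D_{\rm inner}$. This scaling costs each receiver $|d|/(K+1)$ DoF. The total loss over all receivers is at most $K/(K+1)<1$. ∎

## VIII. Conclusion

We have characterized the DoF region of the $K$-user Gaussian interference network with common information and output feedback to within one DoF in total. The result holds for every multicast size, every mixture of cooperation orders, and every nondegenerate channel matrix. It gives the exact DoF per receiver in large networks. In contrast to the two-user channel of [2], where cooperative signaling is worth at most one bit, the codes here rely on joint beamforming, and each delivered symbol can help the transmitters prepare later ones.

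It remains open whether the same region is achievable without feedback, and what the region is when different multicast sizes are present together. Theorem 1 applies to the latter problem and to asymmetric message sets, where it reduces achievability to a single inequality for rank functions.

## References

[1] R. H. Etkin, D. N. C. Tse, and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, vol. 54, no. 12, 2008.

[2] C. S. Vaze and M. K. Varanasi, "Independent signaling achieves the capacity region of the Gaussian interference channel with common information to within one bit," arXiv:1202.6658, 2012.

[3] J. Jiang, Y. Xin, and H. K. Garg, "Interference channels with common information," *IEEE Trans. Inf. Theory*, vol. 54, no. 1, 2008.

[4] V. R. Cadambe and S. A. Jafar, "Interference alignment and the degrees of freedom of wireless X networks," *IEEE Trans. Inf. Theory*, vol. 55, no. 9, 2009.

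[5] V. R. Cadambe and S. A. Jafar, "Degrees of freedom of wireless networks with relays, feedback, cooperation, and full duplex operation," *IEEE Trans. Inf. Theory*, vol. 55, no. 5, 2009.

[6] V. S. Annapureddy, A. El Gamal, and V. V. Veeravalli, "Degrees of freedom of interference channels with CoMP transmission and reception," arXiv:1109.5396, 2011.

[7] A. El Gamal, V. S. Annapureddy, and V. V. Veeravalli, "Interference channels with coordinated multi-point transmission: Degrees of freedom, message assignment, and fractional reuse," arXiv:1211.2897, 2012.

[8] M. A. Maddah-Ali and U. Niesen, "Cache-aided interference channels," arXiv:1510.06121, 2015.

[9] F. Xu, M. Tao, and K. Liu, "Fundamental tradeoff between storage and latency in cache-aided wireless interference networks," arXiv:1605.00203, 2016.

[10] J. Hachem, U. Niesen, and S. Diggavi, "Degrees of freedom of cache-aided wireless interference networks," arXiv:1606.03175, 2016.

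[11] A. Sengupta, R. Tandon, and O. Simeone, "Fog-aided wireless networks for content delivery: Fundamental latency tradeoffs," *IEEE Trans. Inf. Theory*, vol. 63, no. 10, 2017.

[12] A. M. Girgis, O. Ercetin, M. Nafie, and T. ElBatt, "Degrees of freedom of interference networks with transmitter-side caches," arXiv:1712.05957, 2017.

[13] P. Malcolmson, "Determining homomorphisms to skew fields," *J. Algebra*, vol. 64, 1980.

[14] T. F. Hung and H. Li, "Malcolmson semigroups," *J. Algebra*, 2023.

[15] M. Prest, *Purity, Spectra and Localisation*. Cambridge University Press, 2009.

[16] G. Harder and M. S. Narasimhan, "On the cohomology groups of moduli spaces of vector bundles on curves," *Math. Ann.*, vol. 212, 1975.

[17] M. Ji, G. Caire, and A. F. Molisch, "Fundamental limits of caching in wireless D2D networks," *IEEE Trans. Inf. Theory*, vol. 62, no. 2, 2016.

[18] S. Li, M. A. Maddah-Ali, Q. Yu, and A. S. Avestimehr, "A fundamental tradeoff between computation and communication in distributed computing," *IEEE Trans. Inf. Theory*, vol. 64, no. 1, 2018.
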